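\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\tri}{\triangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{Recovering representations from a single ideal triangulation}
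\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deformation variety of an ideal triangulation of a 3-manifold can miss representations of the fundamental group into $\PSL$. Segerman recovered the irreducible non-dihedral representations by extending the variety to allow degenerate tetrahedra. We show that for a well chosen triangulation the extension is rarely needed. Every orientable 3-manifold with torus boundary components has a triangulation for which Segerman's theorem holds, and for which the standard deformation variety already recovers the Zariski dense representations with peripheral fixed points, outside a subset of codimension two in each component. On components with generically parabolic cusp holonomy the codimension is at least one. In particular, every small irreducible manifold with one cusp has a single triangulation whose gluing equations recover \emph{every} irreducible non-dihedral representation with infinite image. We show that codimension two is optimal, and that neither ``small'' nor ``infinite image'' can be omitted. The triangulations are built from random walks in the fundamental group.
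\end{abstract}

\section{Introduction}

Thurston \cite{thurston} constructs representations of 3-manifold groups by giving hyperbolic shapes to the tetrahedra of an ideal triangulation. Throughout, $\Mbar$ is a compact connected orientable 3-manifold bounded by one or more tori, $M$ is its interior, $\Gamma=\pi_1M$, and $\Rep(M)=\operatorname{Hom}(\Gamma,\PSL)$. For an ideal triangulation $\T$ of $M$, the non-degenerate solutions of Thurston's gluing equations form the \textbf{standard deformation variety} $\D(M;\T)$. Each solution has a holonomy representation, defined up to conjugation. We say that the variety \textbf{recovers} the representations that arise in this way, and \textbf{misses} the others.

What is missed depends on $\T$, and can include whole components of $\Rep(M)$. Segerman \cite{segerman} addressed this with the \textbf{extended deformation variety} $\widehat{\D}(M;\T)$, in which tetrahedra may degenerate. His main theorem says that for suitable $\T$ this variety recovers the irreducible non-dihedral representations, and that every $\T$ is suitable if $M$ is small and irreducible with one cusp. Goerner and Zickert \cite{gz} obtained triangulation independent Ptolemy varieties, again by admitting degenerate simplices. Kalelkar, Schleimer and Segerman \cite{kss} showed that, under a mild hypothesis, any \emph{one} representation is recovered by the standard deformation variety of some triangulation. Their triangulation depends on the representation. In this paper we determine how close a single standard deformation variety can come to recovering all of the representations at once.

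We use the following terms. An irreducible representation is \textbf{dihedral} if it preserves a pair of points of $\CP$. A representation is \textbf{dense} if its image is Zariski dense in $\PSL$. Equivalently, it is irreducible and non-dihedral, and has infinite image. Following \cite{kss}, it is \textbf{anchorable} if the image of each peripheral subgroup fixes a point of $\CP$. This is necessary for either variety to recover it, and is implicit in \cite{segerman}. It is automatic when there is one cusp (Lemma \ref{open}). The dense anchorable representations form a Zariski open set $\Rep^\circ(M)\subset\Rep(M)$. We distinguish one cusp of $M$, and call a representation \textbf{parabolic} if the image of that cusp's group contains a non-trivial parabolic element. Subvarieties are locally closed, and the empty set has infinite codimension.

\begin{thm}\label{main}
Let $Y_1,\dots,Y_k$ be irreducible subvarieties of $\Rep^\circ(M)$, for example its irreducible components. Then $M$ has an ideal triangulation $\T_*$ with the following properties.
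\begin{enumerate}
\item The extended deformation variety $\widehat{\D}(M;\T_*)$ recovers every anchorable, irreducible, non-dihedral representation.
\item The representations in $Y_i$ missed by the standard deformation variety $\D(M;\T_*)$ have codimension at least one in $Y_i$. They have codimension at least two unless the generic point of $Y_i$ is parabolic.
\end{enumerate}
\end{thm}

Part 1 alone is the conclusion of \cite[Theorem 1.2]{segerman}. Part 2 says that for the same triangulation, degenerate tetrahedra are needed only on a thin set. Segerman asks whether some component can be missed by every triangulation \cite[Section 12]{segerman}. The bound of one answers this negatively for the components of $\Rep^\circ(M)$. The bound of two is the main point, since on a curve of characters it leaves nothing to be missed. Recall that $M$ is \textbf{small} if all of its closed incompressible surfaces are parallel to the boundary.

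\begin{thm}\label{small}
Suppose that $M$ is small and irreducible, and has one cusp. Then there is an ideal triangulation $\T_*$ of $M$ such that $\D(M;\T_*)$ recovers every irreducible non-dihedral representation with infinite image.
\end{thm}

For general $M$ we can use several triangulations. Let $d=\dim\Rep^\circ(M)-3$ be the dimension of $\Rep^\circ(M)$ modulo conjugation. Let $d_{\rm par}$ be the corresponding dimension for its parabolic representations, with $d_{\rm par}=-1$ if there are none.

\begin{cor}\label{count}
Suppose that $\Rep^\circ(M)$ is non-empty. There are $\lfloor d/2\rfloor+1$ ideal triangulations whose standard deformation varieties together recover every non-parabolic point of $\Rep^\circ(M)$. To recover every point, $\max(\lfloor d/2\rfloor,d_{\rm par})+1$ triangulations suffice.
\end{cor}

One would like the conclusion of Segerman's theorem to hold for the standard deformation variety with no exceptions. This is false. The next result shows that both bounds in Theorem \ref{main} are optimal, as is the first bound in Corollary \ref{count} for odd $d$. It also shows that Theorem \ref{small} fails without ``small'', and without ``infinite image''.

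\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item For each $m\geq2$ there is a one-cusped $M$ with $d=2m-1$ for which no $m-1$ standard deformation varieties together recover all non-parabolic dense representations. Moreover, $\Rep^\circ(M)$ has a component, with non-parabolic generic point, in which every standard deformation variety misses a subset of codimension at most two.
\item There is a hyperbolic knot complement with a curve of dense parabolic representations, such that every standard deformation variety misses a point of this curve.
\item There is a small knot complement for which every standard deformation variety misses a representation with image $A_4$.
\end{enumerate}
\end{thm}

The snakes that we use to build triangulations come from \cite{kss}, and are close to the insertion of pillows along strips in \cite{segerman}. The estimates on random walks rest on Breuillard's uniform Tits alternative \cite{breuillard}. General results on random walks avoiding subvarieties are proved by Becker and Breuillard \cite{bb}; we prove the simple cases that we need. The interpolation argument in Lemma \ref{twopoint} is modelled on the polynomial method of Guth and Katz \cite{gk}.

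\section{Motivation}

Suppose that $M$ has one cusp. A non-parabolic representation has two peripheral fixed points, and we may use either to place the ideal vertices on $\CP$. The representation is missed only if \emph{both} choices make some edge degenerate. Each choice fails along a hypersurface. So we want a triangulation for which these two hypersurfaces have no common component. After slicing, we may work on a curve of representations, where we want two finite sets to be disjoint.

The edges of a triangulation cannot be chosen one at a time, and repairing one edge creates others. We therefore choose all of them together. We start with a fixed triangulation that has material (that is, non-ideal) vertices. We join each material vertex to the cusp by a snake that follows a random word of length $n$. The result may have many tetrahedra, but it has only $O(n)$ homotopy classes of edges, and each of these involves one of the random words exactly once (Section \ref{retri}). For any two such classes, the probability that they degenerate at the same point of the curve, one for each fixed point, is $O(n^{-3})$ (Section \ref{walks}). There are $O(n^2)$ pairs of classes, so for large $n$ most choices work.

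\section{The standard and extended deformation varieties}

Let $\V$ be the set of cusps of the universal cover $\til M$. Choose a set $\V_0\subset\V$ of orbit representatives, and let $v_*\in\V_0$ lie over the distinguished cusp. An \textbf{anchoring} of $\rho\in\Rep(M)$ is a $\rho$-equivariant map $\Psi:\V\to\CP$. It amounts to a choice, for each $c\in\V_0$, of a point fixed by the image of the stabiliser of $c$. A pair of cusps $\{u,v\}$, or an edge joining them, is \textbf{zero-length} for $\Psi$ if $\Psi(u)=\Psi(v)$, and is \textbf{positive} otherwise. The following is standard; see \cite{kss}.

\begin{lemma}\label{standard}
The variety $\D(M;\T)$ recovers $\rho$ if and only if $\rho$ has an anchoring for which every edge of $\til\T$ is positive. The shapes are then the cross ratios of the images of the vertices.
\end{lemma}

In particular, the set of missed representations is constructible and invariant under conjugation. As $\T$ varies, only countably many such sets occur.

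\begin{defn}
Two positive edges of $\til\T$ are \textbf{linked} if they are joined by a sequence of positive edges in which consecutive terms lie in a common triangle. We say that $\T$ is \textbf{porous for $\Psi$} if all positive edges are linked, and every cusp is an endpoint of a positive edge.
\end{defn}

In the language of \cite{segerman}, this says that the horo-normal surface of $\Psi$ is porous, since the classes of linked edges correspond to the components of the lifted inside region. We need only one fact about the extended deformation variety.

\begin{thm}[{\cite[Lemma 9.7 and Theorem 9.8]{segerman}}]\label{extended}
Let $\Psi$ be an anchoring of an irreducible non-dihedral representation $\rho$. If $\T$ is porous for $\Psi$, then $\widehat\D(M;\T)$ recovers $\rho$.
\end{thm}

\begin{lemma}\label{open}
The set $\Rep^\circ(M)$ is Zariski open in $\Rep(M)$. If $M$ has one cusp, then every representation is anchorable.
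\end{lemma}

\begin{proof}
A subgroup of $\PSL$ that is not Zariski dense is metabelian, or is one of $A_4,S_4,A_5$. So it satisfies the law $[[a^{60},b^{60}],[c^{60},e^{60}]]=1$, which no dense subgroup does. Thus density is an open condition.

Lifts to $\mathrm{SL}(2,\C)$ of the images of two generators of a peripheral subgroup either commute or anticommute. They have a common eigenvector exactly when they commute. The sign is locally constant on $\Rep(M)$, so anchorability is open. The sign is also the value on the boundary torus of the obstruction in $H^2(\Mbar;\Z/2)$ to lifting the representation. If there is only one torus then it is null-homologous, so the lifts commute.
\end{proof}

\section{Retriangulating}\label{retri}

Fix a finite symmetric generating set $\Sigma$ of $\Gamma$ with $1\in\Sigma$. Given letters $s_{j,k}\in\Sigma$, for $1\leq j\leq r$ and $1\leq k\leq n$, put
\[
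x_j(k)=s_{j,k}\cdots s_{j,1},\qquad v_j(k)=x_j(k)\,v_*,
\]
with $x_j(0)=1$. Given also a finite set $A\subset\Gamma$, let $\Pairs$ be the list of pairs of cusps
\begin{equation}\label{list}
\{v_i(k),\,a\,v_j(n)\}\quad(i\neq j,\ 0\leq k\leq n,\ a\in A),\qquad
\{c,\,a\,v_j(n)\}\quad(c\in\V_0,\ a\in A).
\end{equation}

\begin{prop}\label{build}
There are $r$ and $A$, depending only on $M$, $\V_0$ and $\Sigma$, with the following property. For any $n$ and any letters such that each pair in $\Pairs$ consists of two distinct cusps, there is an ideal triangulation $\T$ of $M$ such that
\begin{enumerate}
\item[(a)] the ends of each edge of $\til\T$ form a $\Gamma$-translate of a pair in $\Pairs$, and
\item[(b)] $\T$ is porous for every anchoring of every irreducible representation.
\end{enumerate}
\end{prop}

We construct $\T$ and prove (a) in this section. We prove (b) in Section \ref{porous}.

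\subsection{Bubbles and tubes}

We work with dual special spines \cite{matveev}, called \textbf{foams} in \cite{kss}. A foam is a 2-complex in $M$ with the local structure of the dual 2-skeleton of a triangulation. Its faces are open discs, its singular edges (\textbf{seams}) are open intervals, and each complementary \textbf{region} in $\Mbar$ is an open ball or a collar of a boundary component. An edge $e$ of the triangulation is dual to a face $e^*$, and a triangle $\tri$ to a seam $\tri^*$. We identify vertices with regions. A foam with no ball regions is dual to an ideal triangulation of $M$.

A \textbf{labelling} is an equivariant map $\ell$ from the regions of the lifted foam to $\V$, sending each collar to its own cusp. It is \textbf{proper} if the two sides of each lifted face have different labels, and no face in $M$ has the same ball region on both sides.

The \textbf{bubble move} inflates a point of a seam $\tri^*$ into a new ball region $b$. Dually, we open up $\tri$ and insert two copies of the tetrahedron $b*\tri$, glued along their faces containing $b$. The new edges join $b$ to the three vertices of $\tri$.

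For the \textbf{tube move}, take an embedded arc in a face, with its endpoints on seams. Lift it to $\til M$. Let $U,V$ be the regions on the two sides of the lifted face, and let $X,Y$ be the third regions at the two ends of the arc. We require that $X$ is a collar, $Y$ is a ball, and $\ell(X)=\ell(Y)$. Thicken the arc to a thin tube joining $X$ to $Y$, with cross-section a bigon whose corners lie on the face. Dually, the edge $UV$ splits into two copies, while $XU$ is identified with $YU$ and $XV$ with $YV$. The triangles $XUV$ and $YUV$ are replaced by two triangles, one on each copy of $UV$, both containing the two identified edges.

\begin{lemma}\label{tube}
A tube move takes a properly labelled foam to a properly labelled foam with one less ball region. No new pair of labels appears across a face.
\end{lemma}

\begin{proof}
Joining a collar to a ball by a tube gives a collar, and the other regions keep their topology. The local structure is that of a foam, so we need only check the seams and faces. The two seams at the ends of the arc are distinct in $M$, because the unordered triples of regions $X,U,V$ and $Y,U,V$ are different in $M$. They are cut and rejoined to each other, giving two intervals.

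The face containing the arc is cut into two discs. Then the face $YU$ is joined to $XU$ by a band, and $YV$ to $XV$ by another. By properness, $U$ and $V$ differ from $Y$ in $M$. So the faces $YU$ and $YV$ differ in $M$ from the faces $XU$, $XV$ and $UV$. They also differ from each other. Otherwise a deck transformation preserving the ball $Y$, and hence trivial, would take $U$ to $V$, although $\ell(U)\neq\ell(V)$. Thus each band attaches a new disc, and all faces are discs. The statements about labels are immediate.
\end{proof}

\subsection{Walks and snakes}

Let $K$ be the barycentric subdivision of a combinatorial triangulation of $\Mbar$. We take it fine enough that the closed star of each vertex lies in an embedded ball that meets $\partial\Mbar$ in a disc or not at all. Colour the vertices of $K$ by $\Z/4$, according to the dimension of the simplex that they subdivide. Each tetrahedron has all four colours. Also $K$ is flag: pairwise adjacent vertices span a simplex. Let $\widehat K$ be obtained by coning off each boundary component. The ball regions of its dual foam are the vertices $q_1,\dots,q_r$ of $K$. This defines $r$. Fix lifts $\til q_j$ to the universal cover $\til K$.

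For each edge $e$ of $K$, choose a triangle $\tri(e)$ of $K$ containing $e$. If the ends of $e$ have colours $i+1$ and $i+2$ for some $i$, we choose the third vertex to have colour $i+3$. Lift these choices to $\til K$. A \textbf{walk} is a sequence of edges of $K$, or of $\til K$, in which consecutive terms are distinct and lie in a common triangle. It \textbf{meets} the vertices of the triangles $\tri(e)$, as $e$ runs over its terms. It \textbf{avoids} all other vertices.

\begin{lemma}\label{routes}
For each $j$ there is an edge $f_j$ in the boundary component $v_*$ of $\til K$ with the following property. There are walks avoiding all lifts of $q_j$ from $f_j$ to each translate $\gamma f_j$, and from $f_j$ to an edge in the link of $\til q_j$.
\end{lemma}

\begin{proof}
Write $q=q_j$. Since $K$ is flag, the closed star of $q$ is a full subcomplex. Its complement therefore deformation retracts to the full subcomplex $K_q$ on the remaining vertices, with each point moving inside its own simplex. The complement of a ball containing the star is connected, carries $\Gamma$, and meets every boundary component. So some component $H$ of $K_q$ carries $\Gamma$ and meets every boundary component. Its preimage $\til H$ is connected and $\Gamma$-invariant.

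An edge with an endpoint in $\til H$ avoids the lifts of $q$, since no vertex of $H$ is equal or adjacent to $q$. Vertex links are connected, so any two such edges are joined by a walk of such edges. Take $f_j$ to be such an edge in $v_*$. This gives the walks to the translates.

Now take a sequence of tetrahedra of $K$, consecutive ones sharing a face, from one with a vertex in $H$ to one containing $q$. Consider the last that has a vertex $v\in H$, and the face $\tri$ that it shares with the next. The vertices of $\tri$ are adjacent to $v$ and are not in $H$. So they are not in $K_q$, and they are adjacent to $q$. Hence $\tri$ is in the link of $q$. If $q$ has colour $i$, let $e$ be the edge of $\tri$ with colours $i+1$ and $i+2$. Then $\tri(e)$ has no vertex of colour $i$, so $e$ avoids $q$. The triangle $e*v$ lets us extend a walk to the lift of $e$ in the link of $\til q_j$.
\end{proof}

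A \textbf{snake} is a walk $e_1,\dots,e_m$ in $K$ with $e_1\subset\partial K$, together with a triangle $\tri_m$ of $K$ containing $e_m$. We use two kinds. For a snake with \textbf{target} $q$ we have $\tri_m=e_m*q$. For a \textbf{blind} snake we have $\tri_m=\tri(e_m)$. Let $\tri_0$ be the cone on $e_1$ in $\widehat K$, and for $0<k<m$ let $\tri_k$ be the triangle containing $e_k$ and $e_{k+1}$. A snake is realised by a path in the foam that starts on $\tri_0^*$, crosses $e_1^*,\tri_1^*,e_2^*,\dots,e_m^*$ in turn, and ends on $\tri_m^*$.

The next lemma is the familiar way of embedding a graph in a book with three pages \cite{atneosen}.

\begin{lemma}\label{embed}
Given finitely many snakes, we can replace each term $e$ by a walk from $e$ to $e$ that crosses only the triangle $\tri(e)$, so that the new snakes are realised by disjoint embedded paths.
\end{lemma}

\begin{proof}
Realise the snakes by paths in general position. They meet the seams at distinct points, and have finitely many transverse double points, all inside faces. For each edge $e$ of $K$ choose a short open interval $J_e$ in the seam $\tri(e)^*$, with a neighbourhood made of three half-discs, the first of which lies in $e^*$. Choose these neighbourhoods to have closures disjoint from each other and from the paths. Let $E_e$ be the union of $J_e$, the second half-disc, and the face $e^*$ with the closed half-discs of other edges removed. The $E_e$ are disjoint open discs that contain all of the double points.

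Move the paths by a compactly supported isotopy of each $E_e$, so that they are transverse to $J_e$ and all double points in $E_e$ lie on $J_e$. At each double point, stop one branch on $J_e$ just to one side of the point, and continue it from $J_e$ just to the other side. Join these two ends through the third half-disc. With the sides chosen to match the branch, this removes the double point. Each passage of a path through $e^*$ now crosses only the seam $\tri(e)^*$, as required.
\end{proof}

We call these the \textbf{modified} snakes. Every vertex of a triangle $\tri_k$ of a modified snake, for $0<k<m$, is met by the original walk. For blind snakes this holds for $k=m$ as well. The same is true of their lifts to $\til K$.

\subsection{The triangulation}\label{construction}

We describe our snakes by lifts to $\til K$. The blind snakes do not depend on the letters, and are needed only for part (b). Choose a walk $\Omega_0$ that contains a lift of every edge of $K$, and whose endpoints of edges include $su$ for some vertex $u$ and all $s\in\Sigma$. Choose a walk $\Omega$ that contains every edge of $s\Omega_0$ for all $s\in\Sigma$. For each $c\in\V_0$, choose a blind snake that starts on $c$ and contains $s\Omega$ as a subwalk for every $s\in\Sigma$.

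For each $j$, use Lemma \ref{routes} to fix walks from $f_j$ to $sf_j$ for $s\in\Sigma$, and a walk from $f_j$ to the link of $\til q_j$, all avoiding the lifts of $q_j$. Choose a finite set $A\subset\Gamma$ so large that the following hold.
\begin{itemize}
\item Every vertex met by one of these finitely many walks, or by one of the blind snakes, is $a\til q_i$ for some $i$ and some $a\in A$.
\item Every edge of $\widehat K$ has a lift that joins some $\til q_i$, or some $c\in\V_0$, to a vertex $a\til q_j$ with $a\in A$. In the first case $i\neq j$, because $K$ is simplicial.
\end{itemize}

Now take any letters $s_{j,k}$. Concatenating translates of the fixed walks gives a walk through
\[
f_j,\quad x_j(1)^{-1}f_j,\quad\dots,\quad x_j(n)^{-1}f_j,
\]
and then on to the link of $x_j(n)^{-1}\til q_j$. This is a snake with target $q_j$. Its lift starts on $v_*$, and meets only vertices $x_j(k)^{-1}a\til q_i$ with $i\neq j$, $0\leq k\leq n$ and $a\in A$.

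Apply Lemma \ref{embed} to all of the snakes. Make a bubble at each point where one of the paths crosses a seam, and at the final point of each blind snake. Let $\T_1$ be the triangulation dual to the resulting foam. The paths are now cut into disjoint arcs in its faces. Label each bubble, and each target, by the cusp at which its lifted snake starts. Thus $\ell(\til q_j)=x_j(n)v_*=v_j(n)$.

\begin{proof}[Proof of Proposition \ref{build}(a)]
The labels at the ends of a lifted edge of $\widehat K$ form a translate of $\{v_i(n),av_j(n)\}$ with $i\neq j$, or of $\{c,av_j(n)\}$. An edge at a bubble of a blind snake gives a pair of the second kind. An edge at a bubble of the snake with target $q_j$ gives a translate of $\{v_*,x_j(k)^{-1}av_i(n)\}$ with $i\neq j$. This is a translate of $\{v_j(k),av_i(n)\}$. All of these pairs are in $\Pairs$. No edge of $\T_1$ is a loop at a material vertex, so the labelling is proper.

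Perform tube moves along all of the arcs, working along each snake from its start. Each move joins a collar to a ball with the same label, and each ball is absorbed exactly once. By Lemma \ref{tube} we end with a foam without ball regions, and with no new pairs of labels. Its dual is the required ideal triangulation $\T$.
\end{proof}

\section{Porous horo-normal surfaces}\label{porous}

\begin{proof}[Proof of Proposition \ref{build}(b)]
Let $\Psi$ be an anchoring of an irreducible representation. We call $\Psi(\ell(U))$ the \textbf{position} of a vertex $U$ of $\til\T_1$, and call an edge positive if its ends have different positions. The tube moves split and identify edges, so that every edge of $\til\T$ is a descendant of an edge of $\til\T_1$.

When a tube move splits a positive edge $UV$, one of $XU$ and $XV$ is positive, and it links the two copies. Also, two edges in a common triangle have descendants in a common triangle. Hence the descendants of a positive edge are all linked in $\til\T$. Write $e\sim e'$ if the descendants of two positive edges $e,e'$ are linked. The positive edges of any one triangle are equivalent, and it follows that so are those of any one tetrahedron. We must show that there is only one equivalence class.

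Consider a lift of a modified snake $e_1,\dots,e_m$. Let $b_0$ be the cusp where it starts, let $b_k$ be its bubble on $\tri_k$, and let $b_m$ be the target if it has one. All $b_k$ have the same position $z$. Call $k$ \textbf{live} if $e_k$ has an endpoint $U$ whose position is not $z$. The tube move along $e_k^*$ identifies $b_{k-1}U$ with $b_kU$. So for live $k$, the positive edges of the two triangles $b_{k-1}*e_k$ and $b_k*e_k$ lie in a single class. This class contains $e_k$ if $e_k$ is positive. The tetrahedron $b_k*\tri_k$ shows that
\begin{equation}\label{live}
\text{consecutive live indices have the same class.}
\end{equation}

\emph{Edges of $\til K$.} Let $e,e'$ be positive terms of $\Omega$ with no positive term between them. If they are consecutive then $e\sim e'$. Otherwise the endpoints of all the terms between them have one position $z'$. For $c\in\V_0$ and $s\in\Sigma$, a lift of a blind snake starts at $s^{-1}c$ and contains $\Omega$. The points $\Psi(s^{-1}c)$ are not all equal, by irreducibility. So one of these lifts has position $z\neq z'$. In the modified snake, every term from $e$ to $e'$ shares an endpoint with one of the intermediate terms of $\Omega$, and so is live. By \eqref{live}, $e\sim e'$. Thus the positive edges of $\Omega$ are equivalent, and likewise for each translate $\gamma\Omega$.

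The walk $\Omega_0$ has a positive edge, since otherwise the position of $u$ would be fixed by all of $\Gamma$. The edges of $\gamma s\Omega_0$ lie in both $\gamma\Omega$ and $\gamma s\Omega$. Since $\Sigma$ generates $\Gamma$, all translates of $\Omega$ give the same class. These translates contain every edge of $\til K$. We call this class the \textbf{main class}.

\emph{Cone edges.} Let $wU$ be a positive edge, where $w$ is a cusp and $U$ is a vertex of the corresponding component of $\partial\til K$. Suppose that this component has a positive edge. Follow an edge path in it from $U$ until the position first changes. The cones on the edges of this path show that $wU$ is in the main class. Suppose instead that all vertices of this component have the same position. Then all cone edges at $w$ are positive and equivalent. A modified blind snake starting at $w$ is live up to and including its first positive term, which exists because the snake contains a translate of $\Omega$. By \eqref{live}, $wU$ is again in the main class.

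\emph{Edges at bubbles.} Let $b_kU$ be positive. If $\tri_k$ has a positive edge, then $b_kU$ is in the main class. Otherwise $k$ is live, and $b_kU$ is equivalent to a positive edge from $b_{k-1}$ to an endpoint of $e_k$. By induction on $k$ we reduce to the case of a cone edge.

Finally, a blind snake starting at a cusp $w$ has a live index. This gives a positive edge of $\til\T$ at $w$.
\end{proof}

\section{Random walks}\label{walks}

A \textbf{random word of length $m$} is a product of $m$ independent, uniformly chosen elements of $\Sigma$. Its inverse has the same distribution.

\subsection{One representation}

We use the following case of Breuillard's theorem \cite[Theorem 1.1]{breuillard}; see \cite{breuillard2} for a proof in dimension two. There is an absolute constant $N_0$ with the following property. If a finite symmetric set $F\subset\mathrm{GL}(2,\C)$ contains $1$ and generates a group that is not virtually solvable, then $F^{N_0}$ contains free generators of a free group of rank two.

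\begin{lemma}\label{gap}
There is $0<\theta<1$, depending only on $|\Sigma|$, with the following property. For every dense $\rho$, every coset $gH$ of a proper algebraic subgroup $H<\PSL$, and a random word $x$ of length $m$,
\[
\Prob\bigl(\rho(x)\in gH\bigr)\leq\theta^m.
\]
In particular, $\Prob(\rho(x)z=z')\leq\theta^m$ for all $z,z'\in\CP$.
\end{lemma}

\begin{proof}
Apply Breuillard's theorem to the preimage of $\rho(\Sigma)$ in $\mathrm{SL}(2,\C)$. A free group of rank two has trivial centre, so we get $\alpha,\beta\in\Sigma^{N_0}$ whose images freely generate a subgroup of $\PSL$. Let $\Gamma$ act on $\ell^2(\rho(\Gamma)H/H)$. The group $H$ is virtually solvable, so the point stabilisers in $\langle\alpha,\beta\rangle$ are amenable. The action of $\langle\alpha,\beta\rangle$ is therefore weakly contained in its regular representation. By Kesten's calculation \cite{kesten}, $\|\alpha+\alpha^{-1}+\beta+\beta^{-1}\|\leq2\sqrt3$.

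The operator $Q=|\Sigma|^{-1}\sum_{s\in\Sigma}s$ is self-adjoint. Its power $Q^{N_0}$ is an average of $|\Sigma|^{N_0}$ unitary operators, which include these four. Hence
\[
\|Q\|^{N_0}\leq1-(4-2\sqrt3)\,|\Sigma|^{-N_0}=:\theta^{N_0}.
\]
The probability in question is zero or a matrix entry of $Q^m$.
\end{proof}

\begin{lemma}\label{escape}
Let $\rho$ be dense, and let $z\neq z'$ be points of $\CP$. Let $V\subset\CP\times\CP$ be the zero set of a non-zero form of bidegree $(k,k)$, with $k\geq1$. For a random word $x$ of length at least $2m$,
\[
\Prob\bigl((\rho(x)z,\rho(x)z')\in V\bigr)\leq4k^2\theta^{m/2}.
\]
\end{lemma}

\begin{proof}
We suppress $\rho$. The point $x(z,z')$ is not on the diagonal. Let $W$ be one of the at most $2k$ other components of $V$. Its stabiliser is a proper algebraic subgroup of $\PSL$. Write $x=g^{-1}h$ with $g,h$ independent random words of length at least $m$, and let $g'$ be an independent copy of $g$. By the Cauchy--Schwarz inequality,
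\[
\Prob\bigl(x(z,z')\in W\bigr)^2\leq\Prob\bigl(h(z,z')\in gW\cap g'W\bigr).
\]
By Lemma \ref{gap}, $gW=g'W$ with probability at most $\theta^m$. Otherwise these curves meet in at most $2k^2$ points, and each is equal to $h(z,z')$ with probability at most $\theta^m$. So the right side is at most $3k^2\theta^m$. Take square roots and sum over $W$.
\end{proof}

\subsection{A curve of representations}

\begin{defn}
A \textbf{family} consists of a smooth irreducible affine curve $C$ and, for each $t\in C$, a representation $\rho_t\in\Rep^\circ(M)$ with two anchorings $\Psi_t^+$ and $\Psi_t^-$. We require that $\Psi_t^+(v_*)\neq\Psi_t^-(v_*)$ for all $t$. We also require that each $\rho_t(s)$, for $s\in\Sigma$, is given by an invertible matrix of regular functions on $C$, and each $\Psi_t^\pm(c)$, for $c\in\V_0$, by a nowhere zero vector of regular functions.
\end{defn}

Fix a family. Implied constants below may depend on it. The \textbf{degree} of a regular function on $C$ is the largest order of its poles at the punctures. A non-zero function of degree at most $D\geq1$ has $O(D)$ zeros. So the vanishing of a function of degree at most $D$ amounts to $O(D)$ linear conditions.

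Say that a cusp has \textbf{length} at most $n$ if it lies in $\Sigma^n\V_0$. If $u$ has length $O(n)$, then $\Psi_t^\pm(u)$ is given by a nowhere zero vector of functions of degree $O(n)$. Thus a pair of cusps of length $O(n)$ is zero-length for $\Psi_t^+$ either for all $t$, or for $O(n)$ values of $t$. The same holds for $\Psi_t^-$.

The following is the main estimate.

\begin{lemma}\label{twopoint}
Let $u,u'$ be cusps of length $O(n)$, and let $x$ be a random word whose length is between $n/2$ and $n$. The probability that there exists $t\in C$ with
\[
\Psi_t^+(xv_*)=\Psi_t^+(u)\quad\text{and}\quad\Psi_t^-(xv_*)=\Psi_t^-(u')
\]
is $O(n^{-3})$, uniformly in $u$ and $u'$.
\end{lemma}

\begin{proof}
Let $\delta$ be this probability, and let $m=\lfloor n/8\rfloor$. Write $x=g^{-1}h$, where $g,h$ are independent random words of length at least $2m$. Consider the curves
\[
L_h=\bigl\{(t,\Psi_t^+(hv_*),\Psi_t^-(hv_*))\bigr\},\qquad
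L'_g=\bigl\{(t,\Psi_t^+(gu),\Psi_t^-(gu'))\bigr\}
\]
in $C\times\CP\times\CP$. Then $\delta$ is the probability that they meet. Let $N=n^9$, and take independent copies $g_1,\dots,g_N$ of $g$, also independent of $h$. Let $X$ be the number of indices $i$ such that $L_h$ meets $L'_{g_i}$. Its expectation is $\delta N$.

Fix a non-constant regular function $\tau$ on $C$. Consider expressions
\[
F=\sum_{i=0}^k\tau(t)^iF_i(z,z'),
\]
where the $F_i$ are forms of bidegree $(k,k)$. They form a vector space of dimension $(k+1)^3$. Substituting the vectors that define $L'_{g_i}$ gives a function of degree $O(kn)$. So vanishing on all of the $L'_{g_i}$ imposes $O(knN)=O(kn^{10})$ linear conditions. Taking $k$ to be a large constant multiple of $n^5$, we find a non-zero $F$ that vanishes on all of them. Since $\tau$ takes infinitely many values, there is $t_0$ at which $F$ is a non-zero form in $(z,z')$. We choose $F$ and $t_0$ depending only on the $g_i$.

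We exclude three events.
\begin{enumerate}
\item $F$ vanishes on $L_h$. Apply Lemma \ref{escape} at $t_0$, using $\Psi_{t_0}^+(v_*)\neq\Psi_{t_0}^-(v_*)$. The probability is at most $4k^2\theta^{m/2}$.
\item $L_h=L'_{g_i}$ for some $i$. By Lemma \ref{gap} at any fixed $t$, the probability is at most $N\theta^m$.
\item For some $i\neq i'$, the curves $L_h$ and $L'_{g_i}$ are distinct, and one of their common points lies on $L'_{g_{i'}}$. Given $h$ and $g_i$, there are $O(n)$ common points. Lemma \ref{gap} applies at each of them, with the same $\theta$. So the probability is $O(N^2n\theta^m)$.
\end{enumerate}
All three probabilities are exponentially small in $n$. If none of these events occurs, then $F$ has at least $X$ distinct zeros on $L_h$, and does not vanish there identically. Hence $X=O(kn)=O(n^6)$. Since always $X\leq N$, we get $\delta N=O(n^6)$, and so $\delta=O(n^{-3})$.
\end{proof}

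Now choose the letters $s_{j,k}$ independently and uniformly, with $n$ even. The list $\Pairs$ of \eqref{list} has $O(n)$ entries, and all of the cusps in it have length $O(n)$. Each entry has the form $\{u,av_j(n)\}$, where $u$ does not depend on the $j$th word. So by Lemma \ref{gap}, for any fixed anchoring of a dense representation,
\begin{equation}\label{onepair}
\text{each entry of $\Pairs$ is zero-length with probability at most $\theta^n$.}
\end{equation}

\begin{prop}\label{either}
With probability $1-O(1/n)$, the following holds for every $t\in C$. Either all pairs in $\Pairs$ are positive for $\Psi_t^+$, or all are positive for $\Psi_t^-$.
\end{prop}

\begin{proof}
Take two entries $e=\{u,av_j(n)\}$ and $e'$ of the list, possibly the same. It suffices to show that with probability $O(n^{-3})$ there is a $t$ at which $e$ is zero-length for $\Psi_t^+$ and $e'$ is zero-length for $\Psi_t^-$. At most one of the two cusps of $e'$ involves the $j$th word.

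Suppose first that $e'$ involves no letter $s_{j,k}$ with $k>n/2$. Condition on all letters other than these. By \eqref{onepair}, outside an event of probability $\theta^n$, the pair $e'$ is zero-length for $\Psi_t^-$ at only $O(n)$ values of $t$. At each of these values, $e$ is zero-length for $\Psi_t^+$ with conditional probability at most $\theta^{n/2}$, by Lemma \ref{gap}. The total probability is exponentially small.

Otherwise $e'=\{u',a'v_j(k)\}$, where $k>n/2$, the element $a'$ is in $A\cup\{1\}$, and $u'$ does not depend on the $j$th word. Condition on all letters other than $s_{j,1},\dots,s_{j,k}$. Write $x=x_j(k)$ and $x_j(n)=yx$. Then $e$ and $e'$ are translates of
\[
\{xv_*,\,(ay)^{-1}u\}\quad\text{and}\quad\{xv_*,\,a'^{-1}u'\}.
\]
The second cusp in each pair is fixed and has length $O(n)$. So Lemma \ref{twopoint} applies.
\end{proof}

\section{Representations}

\begin{prop}\label{curves}
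Let $Z\subset\Rep^\circ(M)$ be a non-empty constructible set of dimension at most one, containing only finitely many parabolic representations. Then there is an ideal triangulation $\T$ such that $\D(M;\T)$ recovers every point of $Z$, and $\widehat\D(M;\T)$ recovers every anchorable, irreducible, non-dihedral representation.
\end{prop}

\begin{proof}
If $\rho$ is anchorable and not parabolic, then the image of the stabiliser of $v_*$ fixes at least two points. So the variety of triples $(\rho,\Psi^+,\Psi^-)$ with $\rho\in\Rep^\circ(M)$ and $\Psi^+(v_*)\neq\Psi^-(v_*)$ maps onto the non-parabolic part of $\Rep^\circ(M)$. Each irreducible curve in $Z$ is dominated by an irreducible curve of such triples. After deleting finitely many points, the latter is a family. Thus $Z$ is covered by finitely many families and finitely many further points. Choose an anchoring for each of those points.

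By \eqref{onepair} and Proposition \ref{either}, for large even $n$ there is a choice of letters for which every $\rho\in Z$ has an anchoring making all pairs in $\Pairs$ positive. Since $Z$ is non-empty, each pair then consists of distinct cusps. Let $\T$ be given by Proposition \ref{build}. The two conclusions follow from Lemma \ref{standard} and Theorem \ref{extended}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k=0$, this is Segerman's theorem. Otherwise, we choose a non-empty test set $Z_i\subset Y_i$ for each $i$. Recall that as $\T$ varies there are only countably many sets of missed representations, and that they are constructible.

Suppose that $Y_i$ is a point, or that its generic point is parabolic. Each missed set that is Zariski dense in $Y_i$ contains a non-empty open subset of $Y_i$. As $\C$ is uncountable, some point of $Y_i$ lies in all of these sets. Let $Z_i$ consist of this point.

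In the remaining case let $D=\dim Y_i\geq1$. By Noether normalisation there is a finite surjective morphism $\pi$ from the closure of $Y_i$ to $\C^D$. A general line in $\C^D$ meets any given constructible set of dimension at least $D-1$. So a very general line $\lambda$ meets $\pi(Y_i)$, and meets the image of every missed subset of $Y_i$ of dimension at least $D-1$. We can also arrange that $\lambda$ is not contained in the closure of the image of the parabolic points of $Y_i$, which is a proper subvariety. Let $Z_i=Y_i\cap\pi^{-1}(\lambda)$. It has dimension at most one and only finitely many parabolic points. It meets every missed subset of $Y_i$ of codimension at most one.

Apply Proposition \ref{curves} to $\bigcup_iZ_i$. The resulting triangulation satisfies part 1. It misses no point of any $Z_i$, so it satisfies part 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
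Suppose that some triangulations have been chosen. The points of $\Rep^\circ(M)$ that they all miss form a constructible set. Divide its parabolic and non-parabolic parts into irreducible subvarieties, and apply Theorem \ref{main} to these to choose the next triangulation. After $j$ steps the non-parabolic part has dimension at most $d+3-2j$, and the parabolic part has dimension at most $d_{\rm par}+3-j$. Both parts are unions of conjugacy classes, and the class of a dense representation has dimension three. So the first part is empty once $j>d/2$, and the second once $j>d_{\rm par}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemma \ref{open}, the representations in question are the points of $\Rep^\circ(M)$. We may assume that there is at least one. Then $\Mbar$ is not a solid torus, so its boundary is incompressible. By Hatcher's theorem \cite{hatcher} there is a slope $\alpha$ that is not a boundary slope.

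We use Culler--Shalen theory for $\PSL$ \cite[Section 4]{bz}. If $\tr^2\alpha$ is constant on a curve in the $\PSL$ character variety, then either $\alpha$ is a boundary slope or $M$ contains a closed essential surface. Neither happens here, so $\tr^2\alpha$ has finite fibres on the character variety. Irreducible representations with the same character are conjugate \cite{hp}. Hence $d\leq1$. Parabolic representations have $\tr^2\alpha=4$, so $d_{\rm par}\leq0$. By Corollary \ref{count}, one triangulation suffices.
\end{proof}

\section{Examples}

The three examples below prove the three parts of Theorem \ref{sharp}.

\subsection{Seifert fibred spaces}

Let $\Mbar$ be Seifert fibred over the disc, with one exceptional fibre of order $2$ and $m\geq2$ of order $3$. A dense representation kills the central fibre, so it factors through
\[
\Lambda=\langle g_0,\dots,g_m\mid g_0^2=g_1^3=\dots=g_m^3=1\rangle.
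\]
The image of the peripheral subgroup in $\Lambda$ is generated by $\mu=g_0g_1\cdots g_m$. The representations of $\Lambda$ that kill no $g_i$ form a product $Q$ of $m+1$ conjugacy classes of $\PSL$. This is a smooth irreducible component of $\operatorname{Hom}(\Lambda,\PSL)$ of dimension $2m+2$. The other components have smaller dimension.

Let $\rho_0\in Q$ send $g_0$ to $z\mapsto1/z$, and every other $g_i$ to $z\mapsto e^{2\pi i/3}z$. It is irreducible with image $S_3$, and $\rho_0(\mu)$ is an involution. Each of its two anchorings takes only three values. So for either anchoring, every tetrahedron of every triangulation has a zero-length edge. For $\rho\in Q$ near $\rho_0$, the element $\rho(\mu)$ still has exactly two fixed points. Thus $\rho$ is not parabolic, and has exactly two anchorings $\Psi_\rho^\pm$, which vary holomorphically.

Take $j\leq m-1$ triangulations. For each triangulation and each sign, choose an edge that is zero-length for $\Psi^\pm_{\rho_0}$. Requiring these edges to stay zero-length gives $2j$ holomorphic equations near $\rho_0$. They define an analytic set $W$ through $\rho_0$ with
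\[
\dim W\geq2m+2-2j\geq4.
\]
By Lemma \ref{standard}, all $j$ triangulations miss every point of $W$.

Points of $Q$ near $\rho_0$ are irreducible. If one of them is dihedral, then the images of $g_1,\dots,g_m$ fix both points of the invariant pair, so the image is $S_3$. Hence those that are not dense have image $S_3$, $A_4$, $S_4$ or $A_5$. They lie in finitely many conjugacy classes, each of dimension three. So $W$ contains dense representations, and these form a subset of dimension at least $2m+2-2j$. In particular $Q\cap\Rep^\circ(M)$ is a component of $\Rep^\circ(M)$, and $d=2m-1$. The cases $j=m-1$ and $j=1$ prove part 1.

\subsection{A hyperbolic knot}

The trefoil group maps onto $\mathrm{PSL}(2,\Z)$, taking two meridians to $z\mapsto z+1$ and $z\mapsto z/(1-z)$. The group of the connected sum of two trefoils is the amalgam of two copies of this group along the first meridian. Use the given representation on one copy, and its conjugate by $z\mapsto z+t$ on the other. This gives dense representations $\rho_t$, depending polynomially on $t\in\C$. The product of the two copies of the second meridian has trace $\pm(2-t^2)$, so the $\rho_t$ are not all conjugate.

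By Silver and Whitten \cite{sw}, there is a hyperbolic knot whose group maps onto this knot group, taking a meridian to a meridian. Let $M$ be its complement, and pull the $\rho_t$ back to $\Gamma$. The peripheral image contains $z\mapsto z+1$. So $\rho_t$ is parabolic, and its only anchoring is $\gamma v_*\mapsto\rho_t(\gamma)\infty$.

Suppose that some $\D(M;\T)$ recovers every $\rho_t$. By Lemma \ref{standard}, each shape is a rational function of $t$ that omits $0$, $1$ and $\infty$ on $\C$. So the shapes are constant, and the $\rho_t$ are all conjugate. This contradiction proves part 2.

\subsection{The pretzel knot $P(3,3,4)$}

Let $M$ be the complement of the pretzel knot $P(3,3,4)$. It is small, since the knot is a Montesinos knot with three tangles \cite{oertel}. Identify $A_4\subset\PSL$ with the affine group of the field $\mathbb F_4$, and let $\omega$ generate $\mathbb F_4^\times$. For $c\in\mathbb F_4$, let $g_c$ be the map $z\mapsto\omega z+(1-\omega)c$. Any two such elements $g,g'$ satisfy $gg'g=g'gg'$, and $g^{-1}g'$ has order at most two.

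In the standard diagram, the two columns with three crossings have parallel strands, and the column with four crossings has antiparallel strands. Assign elements $g_c$ to the Wirtinger generators at the top of a column. The first relation above shows that they return unchanged after three parallel half twists. The second shows the same for two antiparallel full twists. So for each $\mathbf c=(c_1,c_2)\in\mathbb F_4^2$, assigning $g_0,g_{c_1},g_{c_2}$ to the three top arcs defines a representation $\rho_{\mathbf c}$. Its image is $A_4$ if $\mathbf c\neq0$.

Let $v_*$ be the cusp stabilised by the meridian of the first arc. Take any ideal triangulation, and any lifted edge $\{v_*,\gamma v_*\}$. The translation part of $\rho_{\mathbf c}(\gamma)$ is an $\mathbb F_4$-linear function of $\mathbf c$, so it vanishes for some $\mathbf c\neq0$. Then $\rho_{\mathbf c}(\gamma)$ is a power of $g_0$. It therefore fixes $\Psi(v_*)$ for every anchoring $\Psi$ of $\rho_{\mathbf c}$. The edge is zero-length for every anchoring, so $\rho_{\mathbf c}$ is missed. This proves part 3. These representations are irreducible and non-dihedral, so here the extended deformation variety is needed whichever triangulation we use.

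\section{Further questions}

\begin{enumerate}
\item We have not shown that the term $d_{\rm par}$ in Corollary \ref{count} is optimal in every dimension, or that the term $\lfloor d/2\rfloor$ is optimal for even $d$. Are they?
\item Which small manifolds with several cusps have a single standard deformation variety that recovers all of $\Rep^\circ(M)$?
\item How many tetrahedra does the triangulation in Theorem \ref{small} need, in terms of the complexity of $M$?
\end{enumerate}

\end{document}
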